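# Statistical Invariance and Optimality of a Single Lottery in Finite Matching Markets: From Dirichlet Demands to Knuth's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A school district that runs deferred acceptance must decide whether to break ties with one common lottery or with a separate lottery at each school. Existing comparisons of the resulting ranks concern large-market limits. We settle the comparison in finite markets, for the mean rank and the share of first choices, when the students' rankings follow the Luce model. We first prove an *invariance* principle: the expected demands at the market-clearing cutoffs have a law that does not depend on how priorities are generated. If there are at least as many students as seats, this law is exactly Dirichlet, even without the Luce assumption. We then deduce an *optimality* principle. For all market sizes, capacities and Luce weights, a single lottery minimizes the expected rank and maximizes the probability of a first choice, among all priorities given by independent and identically distributed score vectors. We also prove Knuth's conjectured lower bound $(n+1)H_n-n$ on the mean number of proposals in stable marriage when the women's lists are drawn independently from an arbitrary common distribution. For fixed lists, which is the form Knuth posed, we fall short and prove $(n+1)(H_n-1.35)$.

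## 1 Introduction

Deferred acceptance (Gale and Shapley, 1962) assigns students to schools in many large cities. The algorithm needs each school to rank the students strictly, and districts obtain such rankings by lottery. Under *single tie-breaking* (STB), each student draws one number that every school uses. Under *multiple tie-breaking* (MTB), each school holds its own independent draw.

The choice affects outcomes. On data from New York City, Abdulkadiroğlu, Pathak and Roth (2009) found that STB gives more students their first choice. Later work explained such findings in growing markets and in markets with a continuum of students. Those results do not decide the comparison for a market of a given size, where the admission thresholds are random and dependent.

An older question is of the same kind. Take $n$ men with independent uniformly random lists and $n$ women with fixed lists, and let the men propose. If the women all share one list, the mean number of proposals is $(n+1)H_n-n$, where $H_n=\sum_{k\le n}1/k$. Knuth (1976, 1996) conjectured that no other lists give a smaller mean.

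### 1.1 A Statistical Invariance

A stable matching is described by one cutoff per school. Given the cutoffs, let $D_w$ be the probability that a new student would choose school $w$. The law of the cutoffs depends in a complicated way on preferences and priorities. We show that the law of $(D_w)$ does not.

With at least as many students as seats, it is a Dirichlet law whose parameters are the capacities. Under the Luce model it is independent of the priority distribution for every number of students. This lets us compare two priority rules at equal demand vectors.

### 1.2 A Statistical Optimality

Under STB, the sets of schools open to different students are nested. For Luce preferences we show that, at a given demand vector, nested sets give the smallest mean rank and the most first choices. Hence STB beats MTB in both respects. It also weakly beats every other rule that gives the students independent and identically distributed score vectors.

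**Summary of results.**

| Proposers' rankings | Receivers' priorities | Conclusion |
|---|---|---|
| Arbitrary, i.i.d. | i.i.d. score vectors | Dirichlet demands if seats do not exceed students (Theorem 2.4) |
| Luce | i.i.d. score vectors | STB is optimal (Theorem 3.1) |
| Uniform | i.i.d. lists | Knuth's bound holds (Theorem 3.4) |
| Uniform | Arbitrary fixed lists | Knuth's bound holds up to $0.35n+1.35$ (Theorem 3.5) |

### 1.3 Technical Contributions

Our starting point is the method of Liu, Long, Shi, Su and Xiao (2025) for Condorcet winners. They generate Luce rankings from exponential scores and condition on the scores of one distinguished response, which makes the other responses independent. We apply this device to the following question.

> *Is a single lottery better than separate lotteries in a finite market with unequally popular schools?*

We condition on the score of the last student admitted to each school.Similar conditioning underlies Knuth's integral for the probability that a given matching is stable (see Pittel, 2019). That integral counts all stable matchings, whereas we must isolate the extreme one. The extreme matching is characterized by the absence of a cycle among second choices, that is, of a rotation in the sense of Irving and Leather (1986). The matrix-tree theorem turns the probability of having no cycle into a determinant. The main observation of this paper is that this determinant is the Jacobian of the demand map, so it disappears under a change of variables.

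### 1.4 Related Work

Ashlagi, Nikzad and Romm (2019), Ashlagi and Nikzad (2020) and Arnosti (2023) compare STB and MTB in large random markets. The closest work is Allman, Ashlagi and Nikzad (2023), which treats multinomial logit (Luce) preferences with a continuum of students. In their limits these papers describe the rank distribution in more detail than we do. Our inequalities are exact at every size and cover arbitrary correlation among the schools' scores.

Azevedo and Leshno (2016) developed the description by cutoffs and proved convergence to a continuum model with deterministic capacities. Arnosti (2022) proposed a Poisson approximation for small capacities. Theorem 2.4 is an exact counterpart of these approximations. It resembles Tukey's (1947) theorem on statistically equivalent blocks, although here schools take students from one another, so the blocks are not cut off in sequence.

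For stable marriage, Wilson (1972) bounded the mean number of proposals by $nH_n$ with a coupon collector argument. Knuth (1976) proved the lower bound $nH_n-O(\log^4 n)$ when the women's lists are also uniformly random. To our knowledge, his conjecture is open, and no lower bound with a linear error term was known for arbitrary lists.

Sections 2 and 3 state the results. Sections 4, 5 and 6 prove them, and Section 7 discusses what remains.

## 2 Invariance of the Demand Vector

This section establishes two facts:

1. A student's outcome is determined by his own type and the cutoffs generated by the others.
2. The demand at these cutoffs has a universal law.

### 2.1 Preliminaries of Deferred Acceptance

There are $m$ students and $n$ schools. School $w\in[n]$ has capacity $C_w\ge1$, and $C=\sum_wC_w$. The *type* of a student consists of a ranking of all schools and a score vector $s\in[0,1]^n$. School $w$ prefers students with smaller $s_w$. A matching is *stable* if no student prefers to his assignment a school that has an empty seat or holds a student it likes less.

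We use three classical facts, which also hold when students list only some schools.

- **(F1)** Student-proposing deferred acceptance (DA) returns the student-optimal stable matching, whatever the order of proposals (Gale and Shapley, 1962; McVitie and Wilson, 1971).
- **(F2)** No student gains in DA by misreporting his list (Dubins and Freedman, 1981; Roth, 1982).
- **(F3)** All stable matchings match the same students and fill the same number of seats at each school (Gale and Sotomayor, 1985).

**Assumption 2.1 (Independent Types).** The types are independent and identically distributed, and each coordinate $s_w$ has a continuous law.

Only the order of scores matters, so we take each $s_w$ uniform on $[0,1]$. The joint law is arbitrary. STB is the case $s_1=\dots=s_n$, and MTB is the case of independent coordinates.

**Assumption 2.2 (Luce Model).** There are weights $\lambda_1,\dots,\lambda_n>0$. Independently of his scores, each student draws independent exponential variables with these rates and ranks the schools in increasing order of the draws.

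Write $\lambda(B)=\sum_{w\in B}\lambda_w$. Under Assumption 2.2, the favorite in a set $B$ is $w\in B$ with probability $\lambda_w/\lambda(B)$.

### 2.2 Cutoffs and Menus

For cutoffs $p\in[0,1]^n$, the *menu* of a student is $B(s,p)=\{w:s_w\le p_w\}$. He *demands* his favorite listed school in the menu, if there is one. Let $D_w(p)$ be the probability that a random type demands $w$, and put $D_0=1-\sum_{w=1}^nD_w$.

Fix finitely many students whose scores at each school are distinct and lie in $(0,1)$. Consider the students who list $w$ and have no school better than $w$ in their menu. Let $\Phi_w(p)$ be the $C_w$-th smallest of their $w$-scores, or $1$ if there are fewer than $C_w$ of them.

The map $\Phi$ is nondecreasing. A vector $p$ is a fixed point exactly when each school $w$ is in one of two states:

- It is *full*: exactly $C_w$ students demand it, and one of them, its *marginal student*, has $s_w=p_w$.
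- Fewer than $C_w$ students demand it, and $p_w=1$.

Assigning each student to his demand is a bijection from fixed points to stable matchings. By Tarski's theorem there is a least fixed point $\hat p$, and $\hat p\le p$ whenever $\Phi(p)\le p$.

In Sections 2, 3.1 and 5, $\hat p$ is computed from the first $m-1$ students. The next lemma is known (see Gonczarowski, Heffetz and Thomas, 2023), and we include its short proof.

**Lemma 2.3.** *DA assigns student $m$, with score vector $s$, his favorite school in $B(s,\hat p)$. He is unmatched if this menu is empty.*

*Proof.* Suppose he lists only $w$. By (F3), he is unmatched if and only if some stable matching of the others fills $w$ with students whose scores are below $s_w$. This happens if and only if $\hat p_w<s_w$. So he can obtain every school in $B(s,\hat p)$.

Conversely, if truthful DA assigns him $w$, that matching stays stable when he lists only $w$. Hence $w\in B(s,\hat p)$ by (F3). Now apply (F2). ∎

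### 2.3 Law of the Demand Vector

**Theorem 2.4.** *Under Assumption 2.1, if $m\ge C$, then*
$$\big(D_0,D_1,\dots,D_n\big)(\hat p)\sim\operatorname{Dirichlet}(m-C,\,C_1,\dots,C_n),$$
*where a zero parameter means that the coordinate vanishes.*

Rankings and scores may be dependent here. When $D$ is injective, Lemma 2.3 and Theorem 2.4 say that a student in the finite market fares exactly as in a continuum market with Dirichlet capacities.

**Example 2.5.** Take two schools with one seat each, three students, and uniform rankings. Under MTB, $D_1=p_1(1-p_2/2)$ and $D_2=p_2(1-p_1/2)$. The Jacobian of this map is $1-(p_1+p_2)/2$, and $\hat p$ has density $2-p_1-p_2$. Under STB, the Jacobian is $1/2$ and $\hat p$ has density $1$. In both cases $(D_1,D_2)(\hat p)$ has density $2$ on the triangle.

The Luce model removes the restriction on $m$.

**Theorem 2.6.** *Under Assumptions 2.1 and 2.2, for every $m\ge1$, the law of $D(\hat p)$ depends only on $m$, the capacities and the Luce weights.*

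## 3 Optimality of a Single Lottery

We now draw two consequences:

1. STB is optimal for the mean rank and for first choices.
2. Knuth's bound holds for two general classes of random lists, and it holds up to a linear term for all lists.

### 3.1 Mean Rank and First Choices

Let $R$ be the position, in a given student's ranking, of the school that DA assigns him. Put $R=n+1$ if he is unmatched. This convention does not affect the comparison, since exactly $(m-C)_+$ students are unmatched under every rule.

**Theorem 3.1.** *Under Assumptions 2.1 and 2.2, for all $m$ and $n$, all capacities, all Luce weights and every score distribution,*
$$\mathbb E R\ \ge\ \mathbb E_{\rm STB}R,\qquad \mathbb P(R=1)\ \le\ \mathbb P_{\rm STB}(R=1).$$
*For MTB, both inequalities are strict whenever $m>C_a+C_b$ for two distinct schools $a,b$.*

### 3.2 Knuth's Conjecture

Consider $n$ men and $n$ women. The men propose, and their lists are independent, uniformly random, and independent of the women's lists. The number $N_n$ of proposals is the sum of the ranks that the men give their partners.

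If the women share one list, the men choose in turn. A man with $k$ women left has mean rank $(n+1)/(k+1)$, so
$$\mathbb EN_n=(n+1)(H_{n+1}-1)=(n+1)H_n-n.$$

**Conjecture 3.2 (Knuth).** *For all lists of the women, $\mathbb EN_n\ge(n+1)H_n-n$.*

Theorem 3.1 with unit capacities and equal weights gives the following.

**Corollary 3.3.** *The conjectured bound holds if the women rank the men by the coordinates of i.i.d. score vectors, one vector per man, with continuous marginals.*

In that corollary the men are the independent objects. A different argument applies when the women are.

**Theorem 3.4.** *If the women's lists are drawn independently from any one distribution on rankings, then $\mathbb EN_n\ge(n+1)H_n-n$.*

This includes Luce lists, Mallows lists and all their mixtures. For fixed lists we obtain a weaker constant.

**Theorem 3.5.** *For all lists of the women, $\mathbb EN_n\ge(n+1)(H_n-1.35)$.*

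## 4 Proof of Theorems 2.4 and 2.6

Steps 1 and 2 concern a sample of $k$ students, whose lists may be incomplete. We write $(k)_r=k(k-1)\cdots(k-r+1)$.

**Step 1: recognizing the least fixed point.** Let $p$ be a fixed point of $\Phi$. Each full school $w$ *points* to the second-best listed school in the menu of its marginal student, provided that this school exists and is full. Otherwise $w$ points to an extra symbol $*$.

**Lemma 4.1.** *We have $p=\hat p$ if and only if the pointers contain no cycle.*

*Proof.* Suppose there is a cycle. Lower the cutoffs on it slightly, obtaining $p'$. Each marginal student on the cycle moves to the next school, and nobody else moves. Every school keeps its number of demanders, so $\Phi(p')\le p'$. Hence $\hat p\le p'$, and $\hat p\ne p$.

Conversely, suppose that $A=\{w:\hat p_w<p_w\}$ is nonempty. Every school in $A$ is full at $\hat p$. Passing from $\hat p$ to $p$ adds only schools of $A$ to the menus. Thus a student who demands a school of $A$ at $\hat p$ also demands one at $p$. By counting seats, all schools of $A$ are full at $p$, and the same students demand schools of $A$ at both vectors.

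Now take the marginal student of $w\in A$ at $p$. At $\hat p$ he has lost $w$ and demands another school of $A$. His second choice at $p$ is either that school or another school he has lost. In both cases it lies in $A$. The pointers therefore map $A$ into itself and contain a cycle. ∎

**Step 2: the density of the cutoffs.** Call a type distribution *regular* if, for each list, the scores have a density that is constant on the cells of a finite grid. Then $D$ is Lipschitz and piecewise polynomial.

For $F\subseteq[n]$, the *face* $F$ is the set of $p$ with $p_w\in(0,1)$ for $w\in F$ and $p_w=1$ otherwise. On this face put $J_F=(\partial D_v/\partial p_w)_{v,w\in F}$. Let $Q_F(p)$ be the probability that, among $k-|F|$ independent types, exactly $C_w-1$ demand each $w\in F$ and fewer than $C_w$ demand each $w\notin F$.

**Lemma 4.2.** *For a regular distribution and $|F|\le k$, we have $\det J_F\ge0$ almost everywhere, and the law of $\hat p$ on the face $F$ has density*
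$$(k)_{|F|}\,\det J_F(p)\,Q_F(p).\tag{4.1}$$
*Suppose the types also carry labels, independent of the scores, and we require every unmatched student to have a given label. Then (4.1) holds with this requirement added to the event defining $Q_F$.*

*Proof.* Fix $p$ on the face, with its coordinates in $F$ off the grid. For $w\in F$ and $v\in(F\setminus\{w\})\cup\{*\}$, let $a_{wv}$ be the density at $s_w=p_w$ of the types that demand $w$ and would make $w$ point to $v$. Raising $p_w$ moves exactly these types from their second choices to $w$. Therefore
$$\frac{\partial D_w}{\partial p_w}=\sum_va_{wv},\qquad \frac{\partial D_v}{\partial p_w}=-a_{wv}\quad(v\in F\setminus\{w\}).$$
The directed matrix-tree theorem (Tutte, 1948) states that the determinant of such a matrix is
$$\det J_F=\sum_{\phi}\prod_{w\in F}a_{w,\phi(w)},\tag{4.2}$$
where $\phi$ ranges over the maps $F\to F\cup\{*\}$ without cycles.

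There are $(k)_{|F|}$ ways to choose the marginal students. Condition on their marginal scores $(p_w)_{w\in F}$. All $k$ types remain independent. By Lemma 4.1, $\hat p=p$ exactly when two things happen: the chosen students demand their schools and give acyclic pointers, and the other students satisfy the event defining $Q_F$. The first contributes (4.2), and the second contributes $Q_F(p)$. The marginal students are unique, so nothing is counted twice. They are also matched, so a condition on unmatched students affects only $Q_F$. ∎

**Step 3: changing variables.** Return to complete rankings and put $k=m-1$. Assume for now that the distribution is regular and *positive*, meaning that every ranking has positive density on the whole cube.

**Lemma 4.3.** *The map $D$ is injective on $(0,1]^n$.*

*Proof.* Let $p\ne p'$, and assume without loss of generality that $A=\{w:p_w>p'_w\}$ is nonempty. A type that demands a school of $A$ at $p'$ also demands one at $p$.

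Fix $w\in A$, and consider types that rank $w$ first and have $s_w\in(p'_w,p_w)$. They demand $w$ at $p$. If $p'_v=1$ for some $v$, then $v\notin A$, and those who rank $v$ second demand $v$ at $p'$. If there is no such $v$, those whose scores all exceed $p'$ demand nothing at $p'$. Either group has positive probability. Hence $\sum_{u\in A}D_u(p)>\sum_{u\in A}D_u(p')$. ∎

The factor $Q_F(p)$ is a multinomial probability that depends on $p$ only through $D(p)$. By Lemmas 4.2 and 4.3, on the face $F$ the vector $z=(D_w(\hat p))_{w\in F}$ has density
$$(k)_{|F|}\,Q_F\tag{4.3}$$
on the image of the face, and density zero elsewhere.

*Proof of Theorem 2.4 in the regular positive case.* If $m>C$, all schools are full, and (4.3) equals
$$\frac{(m-1)!}{(m-C-1)!\,\prod_w(C_w-1)!}\;z_0^{\,m-C-1}\prod_wz_w^{C_w-1},\qquad z_0=1-\sum_wz_w .$$
If $m=C$, exactly one seat is empty and $D_0(\hat p)=0$. On each of the $n$ possible faces, (4.3) equals
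$$\frac{(C-1)!}{\prod_w(C_w-1)!}\prod_wz_w^{C_w-1},$$
where the omitted coordinate is determined by $\sum_wz_w=1$. These faces have disjoint images by Lemma 4.3.

In both cases the law of $D(\hat p)$ is the stated Dirichlet law restricted to a subset. Both laws have total mass one, so they are equal. ∎

*Proof of Theorem 2.6 in the regular positive case.* Under Assumption 2.2,
$$D_w(p)=\lambda_w\sum_{B\ni w}\frac{\mathbb P(B(s,p)=B)}{\lambda(B)}.\tag{4.4}$$
Thus $D_w/\lambda_w$ has a common value at all schools with $p_w=1$, and it is smaller at the other schools. On a face $F\ne[n]$ we have $D_0=0$, so this common value is
$$y(z)=\frac{1-\sum_{w\in F}z_w}{\lambda([n]\setminus F)},\qquad z=(D_w)_{w\in F}.$$
So $z$ determines $D$ and $Q_F$ in a way that does not involve the score distribution.

It remains to show that the image of each face does not involve it either. The image is contained in
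$$\Omega_F=\begin{cases}\{z>0:\ z_w<\lambda_wy(z)\text{ for all }w\in F\},&F\ne[n],\\[2pt] \{z>0:\ \sum_wz_w<1\},&F=[n].\end{cases}$$
For the reverse inclusion, fix $z\in\Omega_F$ and keep $p_w=1$ outside $F$. For $w\in F$, let $\Psi_w(p)$ be the least $t$ with $D_w(t,p_{-w})\ge z_w$, or $1$ if there is none. The map $\Psi$ is nondecreasing, so it has a fixed point $p$. At this point $p_w>0$ and $D_w(p)\le z_w$ for all $w\in F$, with equality when $p_w<1$.

Suppose that $p_w=1$ for some $w\in F$. If $F=[n]$, then $\sum_vD_v(p)=1>\sum_vz_v$, a contradiction. Otherwise $D_w(p)\ge\lambda_wy(z)>z_w$, again a contradiction. So $p$ lies on the face and maps to $z$. ∎

**Step 4: removing regularity.** Given any type distribution and an integer $L$, modify each type as follows. Replace $s$ by a uniform point of its cell in the grid of mesh $1/L$. Then, with probability $1/L$, discard the result and use an independent type with independent uniform scores. Give this new type a uniform ranking for Theorem 2.4, and a Luce ranking for Theorem 2.6.

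The modified distribution is regular and positive, and it has uniform marginals. It satisfies Assumption 2.2 in the case of Theorem 2.6.

Keep $m$ and $n$ fixed. With probability $1-O(1/L)$, no type is discarded and no two students have scores in the same grid interval at any school. On this event all rankings and priorities are unchanged, so the least cutoffs move by at most $1/L$. The two demand functions differ by $O(1/L)$ at any two points this close. The modified demand vector therefore converges to $D(\hat p)$ in probability, and both theorems follow. ∎

## 5 Proof of Theorem 3.1

A set function $g$ is *strictly submodular* if
$$g(B\cup\{a,b\})-g(B\cup\{a\})-g(B\cup\{b\})+g(B)<0$$
for all $B$ and all distinct $a,b\notin B$.

**Step 1: the two objectives.** By Lemma 2.3, student $m$ picks his favorite from a menu $B$ that is independent of his ranking. He gets his first choice with conditional probability $\lambda(B)/\lambda([n])$. If $B\ne\emptyset$, a school $w\notin B$ is ranked above all of $B$ with probability $\lambda_w/(\lambda_w+\lambda(B))$. Consequently, for $B\neq\emptyset$,
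$$-\mathbb P(R=1\mid B)=\frac{g_1(B)}{\lambda(B)},\qquad \mathbb E[R\mid B]=\frac{g_2(B)}{\lambda(B)},$$
where
$$g_1(B)=-\frac{\lambda(B)^2}{\lambda([n])},\qquad g_2(B)=\lambda(B)+\sum_{w\notin B}h_w(\lambda(B)),\qquad h_w(t)=\frac{\lambda_wt}{\lambda_w+t}.$$
Both functions vanish at $\emptyset$, and $g_1$ is strictly submodular. With $t=\lambda(B)$, the mixed difference of $g_2$ is
$$\sum_{w\notin B\cup\{a,b\}}\big[h_w(t+\lambda_a+\lambda_b)-h_w(t+\lambda_a)-h_w(t+\lambda_b)+h_w(t)\big]$$
$$+\big[h_a(t)-h_a(t+\lambda_b)\big]+\big[h_b(t)-h_b(t+\lambda_a)\big].$$
This is negative because each $h_w$ is concave and strictly increasing. So $g_2$ is strictly submodular too.

**Step 2: nested menus are best.** Let $g$ be $g_1$ or $g_2$, and condition on $\hat p$. For nonempty $B$ put $\alpha_B=\mathbb P(B(s,\hat p)=B\mid\hat p)/\lambda(B)$. By (4.4),
$$y_w:=D_w(\hat p)/\lambda_w=\sum_{B\ni w}\alpha_B.$$
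Relabel the schools so that $y_1\ge\dots\ge y_n$, breaking ties by the original labels. We use the greedy inequality of Edmonds (1970):
$$g(B)=\sum_{w\in B}\big(g(B\cap[w])-g(B\cap[w-1])\big)\ \ge\ \sum_{w\in B}\big(g([w])-g([w-1])\big).$$
By strict submodularity, equality holds exactly when $B$ is an initial segment. Multiplying by $\alpha_B$ and summing gives
$$\sum_{B\ne\emptyset}\alpha_Bg(B)\ \ge\ \sum_wy_w\big(g([w])-g([w-1])\big).\tag{5.1}$$
The left side is the contribution of nonempty menus to the conditional objective. The right side is a function of $D(\hat p)$ alone. So is the contribution of the empty menu, which has conditional probability $D_0(\hat p)$.

**Step 3: comparison.** Under STB, the menu of a student with lottery number $u$ is $B_u=\{w:\hat p_w\ge u\}$, and $y_w=\int_0^{\hat p_w}du/\lambda(B_u)$. Thus the $y_w$ are ordered exactly as the $\hat p_w$ are. Every menu is an initial segment, and (5.1) is an equality. By Theorem 2.6, the law of $D(\hat p)$ is the same under every score distribution. Taking expectations proves both inequalities.

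Finally, suppose that $m>C_a+C_b$. With positive probability, $C_a$ of the first $m-1$ students rank $a$ first and $C_b$ of them rank $b$ first. Then both schools are full, so $\hat p_a,\hat p_b\in(0,1)$. Under MTB, some menu containing $a$ but not $b$ then has positive probability, and so does some menu containing $b$ but not $a$. These cannot both be initial segments, so (5.1) is strict. ∎

## 6 Proof of Theorems 3.4 and 3.5

### 6.1 Exponential Clocks

Take $n$ men and $n'\ge n$ women. Let $X_{iw}$ be independent exponential variables of rate one, and let man $i$ rank the women in increasing order of $X_{iw}$. Let $x_i^*$ be the score he gives his partner under DA.

His ranking is independent of the order statistics of his scores, and the $r$-th smallest of $n$ uniform variables has mean $r/(n+1)$. Hence, for $n'=n$,
$$\mathbb EN_n=(n+1)\sum_i\mathbb E\big(1-e^{-x_i^*}\big).\tag{6.1}$$

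Run DA by advancing the personal clock of one free man at a time. Man $i$ proposes to $w$ when his clock reaches $X_{iw}$, so his clock ends at $x_i^*$. Suppose $k$ women have received no proposal. By memorylessness, the total clock time until one of them receives a proposal is exponential with rate $k$, whichever men are running. This is Wilson's coupon argument in continuous time. For all lists of the women it gives
$$\sum_i\mathbb Ex_i^*=H_{n'}-H_{n'-n}.\tag{6.2}$$

### 6.2 Independent Lists

Write $\mathbb P_{n'}$ for the market with $n'$ women whose lists are drawn independently from the given distribution. We will show that, for every man $i$ and every $t>0$,
$$\mathbb P_{n+1}(x_i^*>t)\le e^{-t}\,\mathbb P_n(x_i^*>t).\tag{6.3}$$
Integrating over $t$, summing over $i$ and using (6.2) then gives
$$H_{n+1}-1\le\sum_i\mathbb E_n\big(1-e^{-x_i^*}\big).$$
By (6.1), this is Theorem 3.4. The case $n=1$ is trivial, so put $d=n-1\ge1$.

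**Step 1: an integral formula.** Fix $i$ and $t$, and *mark* each woman with $X_{iw}\le t$. The event $x_i^*>t$ says that $i$ is unmatched when he lists only the marked women. By (F3), this happens exactly when the market without $i$ has a stable matching in which every marked woman has a partner she prefers to $i$.

Remove $i$, and delete from the list of each marked woman all men whom she ranks below $i$. The matchings just described are exactly the stable matchings of this *reduced market* in which all marked women are matched. Indeed, a deleted man cannot block with a marked woman who is matched. Such a matching also matches all $d$ men, because some woman is unmatched, and she is unmarked and so has a complete list.

Apply Lemma 4.2 to the reduced market. The men act as schools of capacity one, and the women act as students, labelled by their marks. The scores $1-e^{-X_{jw}}$ are independent and uniform, so the distribution is regular.

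Write the cutoffs as $1-e^{-x_j}$ with $x\in(0,\infty)^d$. Put $x(S)=\sum_{j\in S}x_j$ and $T=x([d])$. Let $\Lambda$ be the reduced list of a random woman, and let $\Lambda_j$ be the set of men preceding $j$ in it. The demand for man $j$ is
$$f_j(x)=\mathbb E\Big[\mathbf 1_{\{j\in\Lambda\}}\,(1-e^{-x_j})\,e^{-x(\Lambda_j)}\Big].$$
Let $J=(\partial f_j/\partial x_l)_{j,l}$ and $Z(\theta)=\int e^{-\theta T}\det J\,dx$.

A woman is unmarked and demands nobody with probability $e^{-t}e^{-T}$. There are $n'-d$ unmatched women, so Lemma 4.2 and (F3) give
$$\mathbb P_n(x_i^*>t)=n!\,e^{-t}Z(1),\qquad \mathbb P_{n+1}(x_i^*>t)=\tfrac12(n+1)!\,e^{-2t}Z(2).$$
Thus (6.3) is equivalent to
$$(d+2)\,Z(2)\le2\,Z(1).\tag{6.4}$$

**Step 2: a pointwise inequality.** Let $\operatorname{adj}(J)$ be the adjugate of $J$.

**Lemma 6.1.** *For all $x\in(0,\infty)^d$, we have $\mathbf 1^\top\operatorname{adj}(J)f\le(e^T-1)\det J$.*

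*Proof.* Every man belongs to $\Lambda$ with positive probability, since unmarked women have complete lists. The off-diagonal entries of $J$ are nonpositive, and column $j$ has sum $\mathbb E[\mathbf 1_{\{j\in\Lambda\}}e^{-x(\Lambda)}]>0$. Hence $\det J>0$ and $J^{-1}$ is entrywise nonnegative. Put $v=J^{-1}f\ge0$ and
$$G(S)=e^{-x(S)}\big(1+v(S)\big),\qquad v(S)=\sum_{j\in S}v_j.$$
The claim is that $G([d])\le1=G(\emptyset)$.

For $j\notin S$, define
$$\Delta_j(S):=G(S\cup\{j\})-G(S)=e^{-x(S)}\Big[e^{-x_j}v_j-(1-e^{-x_j})\big(1+v(S)\big)\Big].$$
Row $j$ of the equation $Jv=f$ reads
$$\mathbb E\big[\mathbf 1_{\{j\in\Lambda\}}\Delta_j(\Lambda_j)\big]=0.\tag{6.5}$$

Let $A$ be a minimizer of $G$ of largest cardinality, and suppose that $A\ne[d]$. Since $v\ge0$, for $j\notin S\cup A$ we have
$$\Delta_j(S)\ge e^{x(A\setminus S)}\,\Delta_j(S\cup A).$$
Fix a list $\Lambda$, and let $j_1,\dots,j_r$ be its members outside $A$, in order. Put $A_l=A\cup\{j_1,\dots,j_l\}$ and $c_l=e^{x(A\setminus\Lambda_{j_l})}$. Then $c_1\ge\dots\ge c_r>c_{r+1}:=0$. Summation by parts gives
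$$\sum_{l=1}^r\Delta_{j_l}(\Lambda_{j_l})\ \ge\ \sum_{l=1}^rc_l\big(G(A_l)-G(A_{l-1})\big)=\sum_{l=1}^r(c_l-c_{l+1})\big(G(A_l)-G(A)\big).$$
By the choice of $A$, the right side is positive whenever $r\ge1$, which happens with positive probability. This contradicts the sum of (6.5) over $j\notin A$. So $[d]$ minimizes $G$, and the claim follows. ∎

**Step 3: integration by parts.** Consider the vector field $V=\operatorname{adj}(J)f$, which is smooth and bounded. Piola's identity $\sum_l\partial_l\operatorname{adj}(J)_{lj}=0$ gives $\operatorname{div}V=d\,\det J$.

The component $V_j$ is the determinant of $J$ with column $j$ replaced by $f$. On the hyperplane $x_j=0$, row $j$ of this matrix vanishes, so $V_j=0$ there. The divergence theorem, applied to $e^{-2T}V$, therefore has no boundary terms. With Lemma 6.1 it gives
$$d\,Z(2)=2\int e^{-2T}\,\mathbf 1^\top V\,dx\le2\big(Z(1)-Z(2)\big).$$
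This is (6.4), and Theorem 3.4 is proved. ∎

### 6.3 Arbitrary Lists

Now let $n'=n$, and fix the women's lists. Since $x-1+e^{-x}=\int_0^\infty e^{-t}(x-t)_+\,dt$, equations (6.1) and (6.2) give
$$\frac{\mathbb EN_n}{n+1}=H_n-\int_0^\infty e^{-t}\sum_i\mathbb E(x_i^*-t)_+\,dt.\tag{6.6}$$

First run DA without letting any clock pass $t$. Let $K_t$ be the number of men who are then free. This is also the number of women with no proposal. All clock time beyond $t$ is spent in the rest of the run, whose total length has conditional mean $H_{K_t}$. Hence
$$\sum_i\mathbb E(x_i^*-t)_+\le\mathbb EH_{K_t}=\sum_{k=1}^n\frac1k\,\mathbb P(K_t\ge k).\tag{6.7}$$

Next let $t$ increase continuously, with the free men advancing together. Whenever a man is displaced, run his clock at once until he is held or reaches $t$, and do the same for anyone he displaces. By (F1) this produces the process $(K_t)$, which is nonincreasing.

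While $K_t=k$, the $k^2$ scores between free men and women with no proposal are known only to exceed $t$. Each is reached at rate one, and reaching any of them lowers $K_t$. Given the past, the time spent at level $k$ is therefore stochastically at most an exponential variable of rate $k^2$. Thus $\sup\{t:K_t\ge k\}$ is dominated by a sum of independent exponentials with rates $k^2,\dots,n^2$, and
$$\int_0^\infty e^{-t}\,\mathbb P(K_t\ge k)\,dt\le1-\rho_k,\qquad \rho_k:=\prod_{l\ge k}\frac{l^2}{l^2+1}.$$

Euler's product gives $\rho_1=\pi/\sinh\pi=0.27202\ldots$, and $\rho_{k+1}=(1+k^{-2})\rho_k$. These yield $\sum_{k\le5}(1-\rho_k)/k<1.164$. Also $\rho_k\ge\prod_{l\ge k}(1-l^{-2})=1-1/k$, so the remaining terms sum to at most $\sum_{k\ge6}k^{-2}<0.182$. By (6.7), the integral in (6.6) is less than $1.35$. This proves Theorem 3.5. ∎

## 7 Discussion

We have shown that the demand vector at the cutoffs of a finite market has a law that is insensitive to the priority distribution. Under the Luce model, this makes a single lottery optimal for the mean rank and for first choices at every market size.

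The comparison has a definite scope. It assumes complete lists and rankings that are independent of scores. It compares fully common priorities with other priorities, so it does not decide how to break ties inside priority classes that differ across schools. It also makes no claim about the lower tail of the rank distribution. Theorem 2.4 may help with these questions, because it reduces a finite market to a mixture of continuum markets.

Knuth's conjecture for fixed lists remains open. Theorem 3.4 shows that, for any fixed collection of lists, the bound holds on average when the lists are resampled with replacement. The conjecture asks for the same conclusion without replacement. Our proofs of the sharp bound rely on independent draws from a common population, and we do not know how to remove that assumption.
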